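# THE TRAP OF COMPLACENCY FOR LÉVY AND MONOTONE MARKOV PROCESSES

Claude

*Autonomous unpublished manuscript*

Let $L$ be a Lévy process with mean $\mu$, finite variance $v$ and running supremum $S$. We study the optimal prediction problem
$$V=\inf_{0\le\tau\le T}\mathsf E(S_T-L_\tau)^2$$
with no further restriction on the jumps. If $\mu\le0$, it is optimal to stop when the drawdown $S-L$ reaches a bounded curve. If $\mu>0$, early stopping is confined to drawdowns at most $v/2\mu$ and to the last $v/2\mu^2$ units of time. Both bounds are sharp, and an explicit concave function decides whether early stopping is ever optimal. The stopping set is a band, as for Brownian motion, when the jumps are positive with a decreasing Lévy density, but in general it can split. When $L$ has transition densities, the value function is determined as the unique solution of a nonlinear Volterra equation. For every stochastically monotone Markov process, including diffusions, we show that a large drawdown can be a reason to wait exactly when the process fails to be a supermartingale. For convex losses we give a necessary and sufficient condition for waiting until $T$. This settles the regime left undecided by Bernyk, Dalang and Peskir for stable processes.

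**1. Introduction.** The holder of an asset who must sell by time $T$ would like to sell near the highest price of the whole period. For a process $L$ with running supremum $S$ and a loss function $\varphi$, this leads to the *optimal prediction* problem
$$V=\inf_{0\le\tau\le T}\mathsf E\,\varphi(S_T-L_\tau),\tag{1.1}$$
where $\tau$ ranges over the stopping times of $L$.

Graversen, Peskir and Shiryaev [14] and Pedersen [18] solved (1.1) for Brownian motion and power losses. Du Toit and Peskir [8] added a drift, with $\varphi(x)=x^2$, and found that a positive drift confines early stopping to a bounded "black hole". An observer whose drawdown has grown too large should then continue. This is their *trap of complacency*. They treated the exponential loss in [9]; see also [2]. Bernyk, Dalang and Peskir [5] studied stable processes without negative jumps. They found a threshold rule in one range of parameters, and showed that beyond a critical curve one should not stop at large drawdowns.

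These solutions rely on scaling, time changes or the explicit law of the supremum. The results we know for wider classes of processes concern concave losses [1], or infinite and random horizons [4, 7, 12, 17]. The aim of this paper is to treat a fixed horizon and convex losses without knowing the law of the supremum, and so to find out when the trap occurs and what shape it has.

The first result (Theorem 2.1) identifies its cause. For the quadratic loss and any stochastically monotone Markov process, the gain from waiting decreases with the drawdown if and only if the process is a supermartingale. The optimal rule is then a threshold rule.

The main result (Theorem 4.1) treats the quadratic loss for all Lévy processes with mean $\mu$ and finite variance $v$. Up to an additive constant, the problem is to minimize the expected integral of the running cost
$$H(r,x)=v-2v\,\mathsf P(S_r+U>x)-2\mu\,\mathsf E(x\vee S_r).\tag{1.2}$$
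Here $r$ is the remaining time, $x$ is the drawdown, and $U$ is an independent random variable with an explicit law. From (1.2) we obtain a threshold rule for $\mu\le0$. For $\mu>0$ we obtain sharp bounds on the black hole and a criterion for its existence. The band shape found in [8] persists for a class of processes with positive jumps, but it is not universal. For processes with transition densities we characterize the solution by a Volterra equation, without using smooth fit.

For general convex $\varphi$ the sign of one explicit function decides whether $\tau\equiv T$ is always optimal (Theorem 5.1). This gives an explicit critical surface for all strictly stable processes of index $\alpha\in(1,2)$, and shows that beyond the critical curve of [5] one should never stop early (Theorem 5.2). For the exponential loss we determine the form of the optimal rule for every Lévy process with the necessary moments (Theorem 5.3). Mijatović, Pistorius and Mata [17] conjecture that their two theorems for spectrally negative processes and an exponential horizon hold for general Lévy processes. Theorem 5.3 proves this for their minimization problem.

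**2. The optimal prediction problem.** 1. Let $Z$ be a real-valued Hunt process, possibly inhomogeneous in time, with $Z_t=z$ under $\mathsf P_{t,z}$. Assume that $\mathsf E_{t,z}\sup_{t\le u\le T}Z_u^2<\infty$, and put $S^t=\sup_{t\le u\le T}Z_u$. Suppose that the maximum recorded up to time $t$ is $s\ge z$. Under the quadratic loss, the gain from using $\tau\in[t,T]$ instead of stopping at once is
$$w_\tau(t,z,s)=\mathsf E_{t,z}\big[2(Z_\tau-z)(s\vee S^t-z)-(Z_\tau-z)^2\big].\tag{2.1}$$
Set $W=\sup_\tau w_\tau\ge0$. By the general theory [10, 19], it is optimal to stop the first time $W$ vanishes.

Call $Z$ *monotone* if $\mathsf P_{t,z}(Z_u>a)$ is increasing in $z$ for all $t\le u$ and $a$. Here and below, "increasing" and "decreasing" are meant in the wide sense. Lévy processes and one-dimensional diffusions with Lipschitz coefficients are monotone.

THEOREM 2.1. *Let $Z$ be monotone.*

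1. *If $\mathsf E_{t,z}Z_u\le z$ for all $t\le u\le T$ and $z$, then $W(t,z,s)$ is decreasing in $s$. Hence the stopping set is $\{s\ge\beta(t,z)\}$ for a function $\beta$ with $z\le\beta(t,z)\le\infty$.*

2. *If $\mathsf E_{t,z}Z_u>z$ for some $t<u\le T$ and $z$, then $W(t,z,s)\to\infty$ as $s\to\infty$. It is not optimal to stop at $(t,z,s)$ when*
$$s-z>\frac{\mathsf E_{t,z}(Z_u-z)^2}{2\,\mathsf E_{t,z}(Z_u-z)}.$$

PROOF. Successive quantile transformations represent $(Z_{u_1},\dots,Z_{u_n})$ as an increasing function of independent uniform variables. Increasing functions of independent variables are nonnegatively correlated [11]. Approximating $S^t$ by maxima over finite sets, we see that $Z_u$ is nonnegatively correlated with $I(S^t>a)$ and with $s\vee S^t$.

The latter fact gives $w_u\ge2(s-z)\mathsf E_{t,z}(Z_u-z)-\mathsf E_{t,z}(Z_u-z)^2$, which proves part 2.

In part 1, the former fact and the Markov property give, for $t\le u\le u'$,
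$$\mathsf E_{t,z}\big[(Z_{u'}-Z_u)I(S^t\le a)\mid\mathcal F_u\big]=I\Big(\sup_{[t,u]}Z\le a\Big)\,\mathsf E_{u,y}\big[Z_{u'}-y;\,S^u\le a\big]\Big|_{y=Z_u}\le0 .$$
Summing increments, we get $\mathsf E_{t,z}[Z_\tau-z;\,S^t\le a]\le0$ for stopping times with finitely many values. Right-continuity extends this to all $\tau$. Therefore, for $s<s'$,
$$w_\tau(t,z,s')-w_\tau(t,z,s)=2\int_s^{s'}\mathsf E_{t,z}[Z_\tau-z;\,S^t\le a]\,da\le0 .$$
So $W$ is decreasing in $s$. The same identity shows that it is continuous in $s$. □

2. From now on $L$ is a Lévy process with $L_0=0$, finite mean $\mu=\mathsf EL_1$, Gaussian coefficient $\sigma^2$ and Lévy measure $\Pi$. Put
$$S_u=\sup_{s\le u}L_s,\qquad X_u^x=x\vee S_u-L_u .$$
Call $\varphi\in C^2([0,\infty))$ *admissible* if it is increasing and convex and $|\varphi|+\varphi'+\varphi''\le C\omega$. Here $\omega(x)=(1+x)^q$ with $q\ge1$, or $\omega(x)=e^{qx}$ with $q>0$, and we require $\mathsf E\,\omega(|L_1|)<\infty$.

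The range $R$ of $L$ over a bounded interval then satisfies $\mathsf E\,\omega(x+R)<\infty$. Indeed, $R$ is at most the sum of the absolute values of the jumps of size exceeding one, plus the range of a Lévy process with bounded jumps.

With $r$ denoting the remaining time, define
$$V(r,x)=\inf_{\tau\le r}\mathsf E\varphi(x\vee S_r-L_\tau),\qquad G(r,x)=\mathsf E\varphi(x\vee S_r),\qquad W=G-V,$$
and let $D_r=\{x\ge0\mid W(r,x)=0\}$. The value in (1.1) is $V(T,0)$.

As in [5, 8], the conditional expectation of $\varphi(x\vee S_r-L_\tau)$ given $\mathcal F_\tau$ is $G(r-\tau,X_\tau^x)$. By dominated convergence $\mathsf E\varphi(x\vee S_r-L_{\tau\wedge r})$ is continuous in $(r,x)$, uniformly in $\tau$. Thus $G$, $V$ and $W$ are continuous, and by [19, Section 2] the stopping time
$$\tau_*=\inf\{0\le t\le T\mid S_t-L_t\in D_{T-t}\}\tag{2.2}$$
is optimal in (1.1).

3. We record a simple fact about suprema. For $B\subset[a,\infty)$ with $a>0$, and an independent copy $S'$ of $S$,
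$$\mathsf P(S_u\in B)\le\mathsf P(S_\varepsilon\ge a)+\mathsf P(L_\varepsilon+S'_{u-\varepsilon}\in B).$$
Let $\varepsilon\downarrow0$. If $L_u$ has a density for every $u>0$, it follows that the law of $S_u$ is absolutely continuous on $(0,\infty)$. The same holds for $S_u-L_u$, which has the law of the supremum of $-L$, and hence for $X_u^x=(x-L_u)\vee(S_u-L_u)$. If $\sigma>0$, then $S_u$ also has no atom at zero.

**3. The free-boundary problem.** 1. For $x,m\ge0$ and $y\in\mathbb R$ let
$$f(x,m,y)=\varphi((x-y)\vee m)-\varphi(x\vee(m+y)),\tag{3.1}$$
$$h(x,m)=-\mu\varphi'(x\vee m)\pm\tfrac12\sigma^2\varphi''(x\vee m)+\int\big[f(x,m,y)+y\varphi'(x\vee m)\big]\Pi(dy),\tag{3.2}$$
with the plus sign when $x\ge m$ and the minus sign otherwise. Set
$$H(r,x)=\mathsf E\,h(x,S_r),\qquad k(x)=h(x,0).$$

LEMMA 3.1. *If $\varphi$ is admissible, then for every stopping time $\tau\le r$,*
$$\mathsf E\varphi(x\vee S_r-L_\tau)=G(r,x)+\mathsf E\int_0^\tau H(r-u,X_u^x)\,du.\tag{3.3}$$

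PROOF. Write
$$f(x,m,y)=-y\varphi'(x\vee m)+\psi(x,m,y)\,(y^2\wedge1)\,\omega(|y|).$$
Both arguments of $\varphi$ in (3.1) lie within $|y|$ of $x\vee m$, and they differ by $y$. Hence $|\psi|\le C\omega(x\vee m)$. The function $\psi$ is continuous for $y\ne0$. When $x\ne m$ it extends continuously to $y=0$, with value $\pm\frac12\varphi''(x\vee m)$.

By the small-time moment asymptotics of [13], as $\delta\downarrow0$ we have the weak convergence of finite measures
$$\delta^{-1}(y^2\wedge1)\,\omega(|y|)\,\mathsf P(L_\delta\in dy)\ \longrightarrow\ \sigma^2\delta_0(dy)+(y^2\wedge1)\,\omega(|y|)\,\Pi(dy).$$
Consequently $h_\delta(x,m)=\delta^{-1}\mathsf Ef(x,m,L_\delta)$ is bounded by $C\omega(x\vee m)$. Moreover $h_\delta(x_\delta,m_\delta)\to h(x,m)$ whenever $(x_\delta,m_\delta)\to(x,m)$ and either $x\ne m$ or $\sigma=0$.

Take $\delta=r/n$, and put
$$R_j=x\vee\max_{i\le n}L_{i\delta}-L_{j\delta},\qquad \bar X_j=x\vee\max_{i\le j}L_{i\delta}-L_{j\delta},\qquad \bar Y_j=\max_{j<i\le n}L_{i\delta}-L_{(j+1)\delta}.$$
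The increment $\xi=L_{(j+1)\delta}-L_{j\delta}$ is independent of $(\bar X_j,\bar Y_j)$, and
$$R_j=\bar X_j\vee(\bar Y_j+\xi),\qquad R_{j+1}=(\bar X_j-\xi)\vee\bar Y_j .$$
Hence $\mathsf E[\varphi(R_{j+1})-\varphi(R_j)]=\delta\,\mathsf Eh_\delta(\bar X_j,\bar Y_j)$.

If $\delta\to0$ and $j\delta\to u<r$, then $(\bar X_j,\bar Y_j)\to(X_u^x,Y_u)$ almost surely, where $Y_u=\sup_{[u,r]}L-L_u$. This variable is independent of $X_u^x$ and has the law of $S_{r-u}$, so it has no atoms if $\sigma>0$. Summing over $j$ and using dominated convergence, we obtain (3.3) for constant $\tau$ with $\tau/r$ rational. Continuity extends it to all constant $\tau$.

By the Markov property, $G(r-u,X_u^x)-\int_0^uH(r-s,X_s^x)\,ds$ is therefore a martingale. Optional sampling completes the proof. □

Thus
$$W(r,x)=\sup_{\tau\le r}\Big(-\mathsf E\int_0^\tau H(r-u,X_u^x)\,du\Big).\tag{3.4}$$
Formally, $W$ solves the free-boundary problem $\max\{-W_r+\mathbb AW-H,\,-W\}=0$, where
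$$\mathbb A\chi(x)=-\mu\chi'(x)+\tfrac12\sigma^2\chi''(x)+\int\big[\chi((x-y)^+)-\chi(x)+y\chi'(x)\big]\Pi(dy).$$
We work with (3.4) and assume no differentiability of $W$. For $\Psi\ge0$ we write
$$N\Psi(r,x)=\int\Psi(r,(x-y)^+)\,\Pi(dy)\in[0,\infty].$$

2. The next lemma gives two ways to show that a point belongs to the stopping set.

LEMMA 3.2. (a) *Let $\chi\ge0$ be $C^2$ and constant near zero, with $\chi'$ and $\chi''$ bounded. Let $a\ge0$ be absolutely continuous. If $H(r,x)\ge a(r)\mathbb A\chi(x)-a'(r)\chi(x)$ for all $0<r\le r_0$ and $x\ge0$, then $W(r,x)\le a(r)\chi(x)$ for $r\le r_0$.*

(b) *Let $\sigma=0$, let $\Pi$ be finite, and let $c$ be the slope of $L$ between jumps. If $NW\le H$ at $(r-u,(x-cu)^+)$ for all $u\in[0,r)$, then $x\in D_r$.*

PROOF. (a) By Itô's formula $\chi(X_u^x)-\int_0^u\mathbb A\chi(X_s^x)\,ds$ is a martingale, because $\chi'$ vanishes near zero. Hence
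$$-\mathsf E\int_0^\tau H(r-u,X_u^x)\,du\le a(r)\chi(x)-\mathsf E[a(r-\tau)\chi(X_\tau^x)]\le a(r)\chi(x).$$

(b) Let $e$ be the first jump time. On $\{e\le\tau\}$, the conditional expected gain after $e$ is at most $W(r-e,X_e^x)$. By the compensation formula, the total expected gain of $\tau$ is thus at most $\mathsf E\int_0^{\tau\wedge e}(NW-H)(r-u,(x-cu)^+)\,du\le0$. □

Below, $\chi_0$ is a fixed smooth function with values in $[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

3. A distribution function $F$ is log-concave exactly when, for each $\ell>0$, the ratio $F(z-\ell)/F(z)$ is increasing on $\{F>0\}$. This property is preserved under weak limits. Its preservation under convolution is classical [3], and is reproved in the next lemma.

LEMMA 3.3. *Let $\xi$ and $Y$ be independent, with log-concave distribution functions $\Phi$ and $F$. Let $\mathsf P_z=\mathsf P(\,\cdot\mid\xi+Y\le z)$ whenever this is defined. Under $\mathsf P_z$, both $\xi$ and $z-\xi$ are stochastically increasing in $z$. The distribution functions of $\xi+Y$ and $(\xi+Y)^+$ are log-concave.*

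PROOF. For $z<z'$, the likelihood ratio of the law of $\xi$ under $\mathsf P_z$ to its law under $\mathsf P_{z'}$ is proportional to $F(z-y)/F(z'-y)$. This is decreasing in $y$, which proves the claim for $\xi$.

The probability $\mathsf P_z(z-\xi\ge a)$ is zero as long as $\Phi(z-a)=0$. For larger $z$ it equals $(F(a)+B)/(A+B)$, where
$$A=\mathsf E\Big[\frac{\Phi(z-Y)}{\Phi(z-a)};\,Y\le a\Big]\ge F(a),\qquad B=\mathsf E\Big[\frac{\Phi(z-Y)}{\Phi(z-a)};\,Y>a\Big].$$
Since $A$ decreases and $B$ increases with $z$, the probability increases.

It follows that $\mathsf P_z(\xi+Y\le z-\ell)=\mathsf E_z[F(z-\xi-\ell)/F(z-\xi)]$ is increasing in $z$. This is log-concavity for $\xi+Y$. Taking the positive part multiplies the distribution function by the indicator of $[0,\infty)$, which preserves log-concavity. □

**4. The result and proof.** 1. Let $\varphi(x)=x^2$, and suppose that $v=\sigma^2+\int y^2\,\Pi(dy)\in(0,\infty)$. Let $U$ be independent of $L$, with law
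$$\mathsf P(U\in\cdot\,)=\frac1v\Big(\sigma^2\delta_0+\int y^2\,\mathcal U_y\,\Pi(dy)\Big),$$
where $\mathcal U_y$ is the uniform distribution between $0$ and $y$. This law also arises in covariance identities for infinitely divisible distributions; see [15].

For the quadratic loss,
$$f(x,m,y)+2y(x\vee m)=y^2-2y\int_0^yI(m+a>x)\,da .$$
Hence $h(x,m)=v-2v\,\mathsf P(m+U>x)-2\mu(x\vee m)$, which proves (1.2). In particular,
$$k(x)=v-2\mu x-2\int_{y>x}y(y-x)\,\Pi(dy)\tag{4.1}$$
is a concave function on $[0,\infty)$.

2. We can now state the main result.

THEOREM 4.1. *Consider* (1.1) *with $\varphi(x)=x^2$ and $0<v<\infty$.*

1. *The case $\mu\le0$. There is a bounded function $b$ on $(0,T]$ with $D_r=[b(r),\infty)$, so that*
$$\tau_*=\inf\{0\le t<T\mid S_t-L_t\ge b(T-t)\}\wedge T .$$
*We have $b(0+)=\inf\{x\ge0\mid k(x)\ge0\}$. If $\mu=0$, then $b$ is increasing.*

2. *The case $\mu>0$. There is an upper semicontinuous function $\rho\ge0$ with $D_r=\{\rho\ge r\}$, so that*
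$$\tau_*=\inf\{0\le t\le T\mid T-t\le\rho(S_t-L_t)\}.$$
*We have*
$$\rho\le\frac v{2\mu^2},\qquad \rho(x)=0\quad\text{for }x>\frac v{2\mu}.\tag{4.2}$$
*Neither constant can be lowered in the class of processes with the given $\mu$ and $v$. For $x>0$ we have $\rho(x)>0$ if $k(x)>0$, and $\rho(x)=0$ if $k(x)<0$. Moreover, $\rho\equiv0$ if and only if $k\le0$ on $[0,\infty)$.*

3. *The shape of the black hole. If $L$ has no negative jumps and $\Pi$ has a decreasing density on $(0,\infty)$, possibly zero, then every $D_r$ is an interval or empty. On the other hand, there is a compound Poisson process with bounded jumps and $\mu>0$ for which some $D_r$ is disconnected.*

4. *The value function. If $L_u$ has a density for every $u>0$, then $W$ is the unique continuous function $\Psi\ge0$ on $[0,T]\times[0,\infty)$, of at most linear growth in $x$, that solves the Volterra equation*
$$\Psi(r,x)=\int_0^r\mathsf E\Big[\big(-H+(H-N\Psi)^+I(\Psi=0)\big)(r-u,X_u^x)\Big]\,du .\tag{4.3}$$
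*The value in* (1.1) *is $V=\mathsf ES_T^2-W(T,0)$.*

PROOF. We proceed in eight steps.

1. We begin with facts that hold for every $\mu$. By (1.2) and (3.4), for $r\le T$,
$$|H(r,x)|\le C(1+x),\qquad W(r,x)\le Cr(1+x),\tag{4.4}$$
where $C$ depends only on $\mu$, $v$ and $T$.

The law of $S_r+U$ has no atoms for $r>0$, because $U$ has a density if $\sigma=0$ and $S_r$ has no atoms if $\sigma>0$. So $H$ is continuous for $r>0$. Also $H(r,\cdot)\to k$ locally uniformly on $(0,\infty)$ as $r\downarrow0$.

Taking $\tau$ to be a small constant in (3.4) shows that $H(r,\cdot)\ge0$ on $D_r$. In particular, a point $x>0$ with $k(x)<0$ lies outside $D_r$ for small $r$.

Conversely, let $x>0$ and $k(x)>0$. Then, for some $\eta\in(0,1)$ and all small $r$, we have $H(r,\cdot)\ge\eta$ on a neighbourhood $O$ of $x$. Choose $\chi$ as in Lemma 3.2(a), with $\chi(x)=0$ and $\chi(y)\ge1+C(1+y)$ outside $O$. Since $\mathbb A\chi$ is bounded, $r\mathbb A\chi-\chi\le H$ for small $r$. The lemma with $a(r)=r$ gives $x\in D_r$ for small $r$.

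2. We prove part 1. If $\mu\le0$, then $H(r,x)$ and $X_u^x$ increase with $x$. By (3.4), $W$ decreases with $x$.

Take $\chi=2v\chi_0(\cdot/R)$. For large $R$ we have $T|\mathbb A\chi|\le v/2$, and $H\ge v/2$ on $[0,T]\times[R/2,\infty)$. Also $H\ge-v$ everywhere. Hence $r\mathbb A\chi-\chi\le H$, and Lemma 3.2(a) gives $D_r=[b(r),\infty)$ with $b\le R$.

The function $k$ is concave, increasing and eventually positive, so Step 1 identifies $b(0+)$. The monotonicity of $b$ for $\mu=0$ follows from the first paragraph of the next step.

3. We prove part 2. If $\mu\ge0$, then $H$ decreases with $r$. As in [8], it follows from (3.4) that $W$ increases with $r$.

Thus for $\mu>0$ we have $D_r=\{\rho\ge r\}$, where $\rho(x)=\sup\{r\ge0\mid W(r,x)=0\}$. This function is upper semicontinuous because $W$ is continuous. On $D_r$ with $r>0$,
$$0\le H(r,x)\le v-2\mu(x\vee\mu r),$$
which proves (4.2). The statements about individual points $x$ follow from Step 1. They show that $\rho\not\equiv0$ if $k$ takes a positive value.

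If $k\le0$, then $k(0)\le0$ forces $L$ to have positive jumps. Then $\mathsf E(x\vee S_r)>x$ for $r>0$, so $H(r,x)<k(x)\le0$ and $\rho\equiv0$.

For sharpness, fix $x<v/2\mu$ and $r<v/2\mu^2$. Let $L$ have jumps $-M$ at rate $v/M^2$, and slope $c=\mu+v/M$. Its mean is $\mu$ and its variance is $v$. At the points $(r-u,(x-cu)^+)$ we have, by (1.2) and (4.4),
$$H\ge v-\frac{2vcr}M-2\mu(x\vee cr),\qquad NW\le\frac v{M^2}\,Cr(1+x+M).$$
As $M\to\infty$ the first bound has a positive limit and the second tends to zero. By Lemma 3.2(b), $x\in D_r$ for large $M$.

4. We prove the first assertion of part 3. A law on $[0,\infty)$ consisting of an atom at zero and a decreasing density has a concave distribution function on $[0,\infty)$. Its distribution function is therefore log-concave, as are those of Gaussian laws and constants.

Under our hypothesis, $L_\delta$ is a weak limit of convolutions of such laws. To see this, truncate the Lévy density at a finite height, adjust the drift, and approximate the Poisson number of jumps by a binomial one. By Lemma 3.3, $\xi=L_\delta$ has a log-concave distribution function.

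Consider the random walk with steps distributed as $\xi$. Let $M_n$ be its maximum over times $0,\dots,n$, with distribution function $F_n$. Since $M_n$ has the law of $(\xi+M_{n-1})^+$ with $\xi$ independent of $M_{n-1}$, every $F_n$ is log-concave.

Let $W_n$ be the analogue of $W$ for this walk with $n$ steps. It is a Lipschitz function, by (2.1). We have $W_0=0$ and $W_n=C_n^+$, where
$$C_n(x)=\mathsf E\big[2\xi\,(x\vee(\xi+M_{n-1}))-\xi^2+W_{n-1}((x-\xi)^+)\big].$$

We claim that $W_n$ is a convex function of $m_n(x)=\int_0^xF_n(z)\,dz$. Equivalently, $W_n'=d_nF_n$ almost everywhere, with $d_n$ increasing on $\{F_n>0\}$. Suppose that this holds for $n-1$. Since $F_{n-1}$ vanishes on $(-\infty,0)$, Fubini's theorem gives, for almost every $z\ge0$,
$$C_n'(z)=\mathsf E\big[(2\xi+d_{n-1}(z-\xi))F_{n-1}(z-\xi)\big]=F_n(z)\,\mathsf E_z\big[2\xi+d_{n-1}(z-\xi)\big].$$
Here $\mathsf E_z$ is as in Lemma 3.3 with $Y=M_{n-1}$, and the expression is zero where $F_n(z)=0$. By that lemma the last expectation increases with $z$. So $C_n$ is a convex function of $m_n$, and so is $C_n^+$. This proves the claim. In particular,
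$$W_n(x_2)\le W_n(x_1)\vee W_n(x_3)\qquad(x_1<x_2<x_3).\tag{4.5}$$

Now take $\delta=r/n$ and let $n\to\infty$. The maximum over the grid converges to $S_r$ in $L^2$. Rounding a stopping time up to the grid changes $L_\tau$ by at most $(v\delta+\mu^2\delta^2)^{1/2}$ in $L^2$. By the Markov property, observing $L$ between grid points does not improve the value of the discrete problem. Hence $W_n\to W(r,\cdot)$. So (4.5) holds for $W(r,\cdot)$, and its zero set is an interval or empty.

5. We construct the example in part 3. For a compound Poisson process, (3.2) gives
$$H(r,x)=v-2\int y\,\mathsf E[x\vee(y+S_r)]\,\Pi(dy),\qquad H_x(r,x)=-2\int y\,\mathsf P(S_r\le x-y)\,\Pi(dy),\tag{4.6}$$
the second formula holding for almost every $x$.

Start with $\Pi^0=\delta_{-1}+(1+\theta)\delta_1+\delta_4$, where $\theta=r/2$. The corresponding function $H^0(r,\cdot)$ has slope
$$2\mathsf P(S_r\in\{2,3\})-2\theta\,\mathsf P(S_r\le1)=-r+O(r^2)\quad\text{on }(2,3),$$
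$$2\mathsf P(S_r\in\{3,4\})-2\theta\,\mathsf P(S_r\le2)=r+O(r^2)\quad\text{on }(3,4).$$
Fix a small $r<1$ so that $H^0(r,2)$ and $H^0(r,4)$ exceed $H^0(r,3)$ by more than $3\eta$, where $\eta=r/4$.

We add rare large jumps, which shift this dip across zero and make waiting costly. Set
$$\Pi=\Pi^0+\frac\gamma K\,\delta_K+\frac\beta{M^2}\,\delta_{-M}.$$
We choose $\gamma\ge4$, then $K$, then $M$ large, and $\beta$ as follows. Let $H^K$ be the function $H$ for $\beta=0$. By (4.6), $H^K(r,3)\to-\infty$ as $K\to\infty$, while $H^K(r,x)-H^K(r,3)\to H^0(r,x)-H^0(r,3)$. Put $\beta=-\eta-H^K(r,3)>0$. As $M\to\infty$ we have $H\to H^K+\beta$. So for large $K$ and $M$,
$$-2\eta<H(r,3)<0,\qquad H(r,2)>\eta,\qquad H(r,4)>\eta .\tag{4.7}$$
We may also assume $\beta\le M$, so that $\mu\ge1$. By Step 1, $3\notin D_r$.

By (4.6), $|H_x|\le12$ on $[0,K)$ and $|H_x|\le14\gamma$ everywhere. Also $\mathsf ES_r-\mathsf ES_{r-u}\ge\mu u$, because $S_r$ is stochastically at least the sum of $L_u$ and an independent copy of $S_{r-u}$. Keeping in (4.6) the jump $K$ and the two negative jumps, we get for $x\le K$,
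$$H(r-u,x)-H(r,x)\ge2(\gamma-2)(\mathsf ES_r-\mathsf ES_{r-u})\ge\gamma u .$$
Together with (4.7) and the monotonicity of $H$ in time, this gives
$$H(r-u,x)\ge\gamma u-40(1+x)\quad(x\le K),\qquad H(r-u,x)\ge-50\gamma(1+x)\quad(x\ge0).$$

Let $\nu$ and $\nu'$ count the jumps $-1$ and $-M$ up to time $r$. Then $X_u^z\le z+\nu+M\nu'$. For $z\le5$, (3.4) yields
$$W(r,z)\le\frac{40^2\,\mathsf E(6+\nu)^2}{2\gamma}+50\gamma\,\mathsf E\big[6+\nu+M\nu';\ \nu'>0\text{ or }\nu>K-5\big].$$
The first term is small for large $\gamma$. The second tends to zero as $M\to\infty$ and then $K\to\infty$. The same lower bound on $H$ gives $W(r,x+M)=O(M)$, so the jump $-M$ contributes $O(1/M)$ to $NW(r,x)$. The other jumps have total rate at most $4$ for large $K$.

We can therefore arrange that $NW(r,x)<\eta<H(r,x)$ for $x=2,4$. By the monotonicity of $W$ and $H$ in time, $NW\le H$ persists at $(r-u,x)$. Lemma 3.2(b) gives $2,4\in D_r$, so $D_r$ is disconnected.

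6. We turn to part 4. Let $\partial D_r$ be the boundary of $D_r$ relative to $[0,\infty)$. We show that
$$\mathsf P(X_u^x\in\partial D_{r-u})=0\quad\text{for almost every }u\in(0,r).\tag{4.8}$$
By paragraph 3 of Section 2, the law of $X_u^x$ is absolutely continuous with respect to Lebesgue measure plus $\delta_0$. For $\mu\le0$ the boundary is empty or a single positive point, and (4.8) follows.

Let $\mu>0$, and let $c(r)\in(0,\infty]$ be the essential supremum of $S_r$. For $x\ge c(r)$ the gain of $\tau$ is $2x\mu\mathsf E\tau-\mathsf EL_\tau^2$, which increases with $x$. So $\partial D_r$ has at most two points in $[c(r),\infty)$.

Next let $x<c(r)$, and suppose that $x\in D_{r'}$ for some $r'>r$. We claim that $x$ is interior to $D_r$. The stochastic comparison used in Step 5 and Jensen's inequality give
$$\mathsf E(x\vee S_{r'})\ge\mathsf E\big[x\vee(S_r+\mu(r'-r))\big]>\mathsf E(x\vee S_r).$$
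Hence $H(r,x)>H(r',x)$.

Suppose that $y\notin D_r$ is close to $x$, and let $\tau$ be optimal for $(r,y)$. Then $\mathsf E\tau>0$. Using $\tau$ at the point $(r',x)$, we get
$$0\ge\mathsf E\int_0^\tau\Delta_u\,du,\qquad\Delta_u=H(r-u,X_u^y)-H(r'-u,X_u^x).$$
The function $H$ decreases with $r$ and is uniformly continuous on $[r'-r,r']\times[0,\infty)$. So $\Delta_u\ge-\varepsilon(y)$, where $\varepsilon(y)\to0$ as $y\to x$.

Put $e=\eta\wedge\inf\{u\mid|L_u|\ge\eta\}$. For a small fixed $\eta$ and all $y$ near $x$, continuity gives $\Delta_u\ge c_0>0$ for $u<e$. By Wald's identities,
$$\mathsf P(e<\tau)\le\eta^{-1}\mathsf E(\tau\wedge e)+\eta^{-2}\mathsf EL_{\tau\wedge e}^2\le C_\eta\,\mathsf E(\tau\wedge e).$$
Thus $\mathsf E\tau\le(1+rC_\eta)\mathsf E(\tau\wedge e)$. This contradicts $0\ge c_0\mathsf E(\tau\wedge e)-\varepsilon(y)\mathsf E\tau$ when $y$ is close to $x$, and proves the claim.

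Consequently, apart from at most two positive points, $\partial D_r\subset\{\rho=r\}$. These sets are disjoint, so all but countably many are null for Lebesgue measure plus $\delta_0$. This proves (4.8).

7. We show that $W$ solves (4.3). For $0<\delta<r$ define
$$g_\delta(r,x)=\frac1\delta\Big(W(r,x)+\mathsf E\int_0^\delta H(r-u,X_u^x)\,du-\mathsf EW(r-\delta,X_\delta^x)\Big).$$
Let $\tau$ be the first entry time into the stopping set. The process $W(r-u,X_u^x)-\int_0^uH(r-s,X_s^x)\,ds$ is a supermartingale, and a martingale up to $\tau$. Hence
$$0\le g_\delta(r,x)\le\frac1\delta\,\mathsf E\Big[I(\tau<\delta)\int_0^\delta H^+(r-u,X_u^x)\,du\Big]\le C(1+x).$$
In particular $g_\delta(r,x)\to0$ for $x\notin D_r$. By the Markov property and telescoping,
$$\int_0^{r-\delta}\mathsf Eg_\delta(r-u,X_u^x)\,du\ \longrightarrow\ W(r,x)+\int_0^r\mathsf EH(r-u,X_u^x)\,du .\tag{4.9}$$

We next show that, for almost every $r$, each interior point $x$ of $D_r$ has a neighbourhood $O\subset D_r$ with
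$$\sup_{y\in O}W(r-\delta,y)=o(\delta).\tag{4.10}$$
For $\mu\ge0$ the supremum is zero. For $\mu<0$, use the same stopping time for the horizons $r-\delta$ and $r$. By (1.2),
$$W(r-\delta,y)-W(r,y)\le2|\mu|\int_0^{r-\delta}(\mathsf ES_{r-u}-\mathsf ES_{r-\delta-u})\,du\le2|\mu|\,\delta\,\mathsf ES_T .$$
So $W(\cdot,y)$ is the sum of an increasing and a linear function. For almost every $r$ it is differentiable at $r$ for all rational $y\ge0$ simultaneously, and its derivative is zero wherever it vanishes. Since $W$ decreases with $y$, (4.10) follows.

For bounded smooth $\chi$ with compactly supported derivative, constant near zero and vanishing near $x$, Itô's formula gives
$$\delta^{-1}\mathsf E\chi(X_\delta^x)\to\mathbb A\chi(x)=\int\chi((x-y)^+)\,\Pi(dy).$$
Also $\mathsf E(X_\delta^x-x)^2=O(\delta)$, and $W$ is continuous with linear growth. Combining these facts with (4.10), we get $\delta^{-1}\mathsf EW(r-\delta,X_\delta^x)\to NW(r,x)$.

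Thus, for almost every $r$, we have $g_\delta\to H-NW$ in the interior of $D_r$, and this limit is nonnegative. Now (4.8), (4.9) and dominated convergence give (4.3).

8. Finally we prove uniqueness. Let $\Psi$ be a solution in the stated class, and put $g=(H-N\Psi)^+I(\Psi=0)$. By the Markov property,
$$\Psi(r-u,X_u^x)+\int_0^u(g-H)(r-s,X_s^x)\,ds$$
is a right-continuous martingale. Since $\Psi\ge0$ and $g\ge0$, optional sampling gives
$$\Psi(r,x)\ge-\mathsf E\int_0^\tau H(r-u,X_u^x)\,du$$
for every $\tau\le r$. Equality holds at the first entry time into the closed set $\{\Psi=0\}$, which is at most $r$ because $\Psi(0,\cdot)=0$. By (3.4), $\Psi=W$. □

REMARK 4.2. The term $NW$ accounts for jumps out of the stopping set, as in the early exercise formula for American options in Lévy models [16]. It vanishes on $D_r$ if $\Pi=0$, or if $\mu\le0$ and $L$ has no positive jumps. In these cases, evaluating (4.3) at a boundary point $x$ of $D_r$ gives
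$$\int_0^r\mathsf E\big[H(r-u,X_u^x);\ X_u^x\notin D_{r-u}\big]\,du=0 .$$
For Brownian motion these are the boundary equations of [8]. The uniqueness in Theorem 4.1 concerns the function $W$, which determines the boundaries. We make no claim about continuity of the boundaries in time.

**5. Other loss functions.** 1. The function $k$ also governs general convex losses. For $x\ge0$ it is given by
$$k(x)=-\mu\varphi'(x)+\tfrac12\sigma^2\varphi''(x)+\int\big[\varphi((x-y)^+)-\varphi(x\vee y)+y\varphi'(x)\big]\Pi(dy).$$

THEOREM 5.1. *Let $\varphi$ be admissible. Waiting until the end is optimal for every horizon and every initial drawdown if and only if $k\le0$ on $(0,\infty)$.*

PROOF. We have $f(x,m,y)=\varphi(a-y)-\varphi(a)$ with $a=x\vee(m+y)$. The same formula with $a'=x\vee m\vee y$ gives $f(x\vee m,0,y)$. By convexity, $\varphi(a-y)-\varphi(a)$ decreases with $a$ if $y>0$, and increases with $a$ if $y<0$. In the first case $a\ge a'$, and in the second $a\le a'$. So $f(x,m,y)\le f(x\vee m,0,y)$ in both cases, and therefore
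$$h(x,m)\le k(x\vee m).\tag{5.1}$$
If $k\le0$ on $(0,\infty)$, then $k(0)\le0$ by continuity. Hence $H\le0$, and (3.3) shows that $\tau\equiv r$ is optimal.

Conversely, suppose that $k(x)>0$ for some $x>0$. Since $h$ is continuous at $(x,0)$,
$$\frac1r\,\mathsf E\int_0^rH(r-u,X_u^x)\,du\to k(x)\qquad(r\downarrow0).$$
For small $r$, waiting until the end is then strictly worse than stopping at once. □

2. Let $L$ be strictly stable of index $\alpha\in(1,2)$, with Lévy density $c_+y^{-1-\alpha}$ for $y>0$ and $c_-|y|^{-1-\alpha}$ for $y<0$. Let $\varphi(x)=x^p$ with $1<p<\alpha$. With $\mathrm B$ the beta function, set
$$\kappa=c_+\Big(\mathrm B(2-\alpha,p-1)-\frac1{p-1}-\frac1{\alpha-p}\Big)+c_-\,\mathrm B(2-\alpha,\alpha-p).\tag{5.2}$$

THEOREM 5.2. *If $\kappa\le0$, then $\tau\equiv T$ is the only optimal stopping time in* (1.1). *If $\kappa>0$, there is $R<\infty$ such that it is optimal to stop whenever $S_t-L_t\ge R(T-t)^{1/\alpha}$.*

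PROOF. Define $h$ by (3.2). It is continuous away from the origin and homogeneous of degree $p-\alpha$, so $|h(x,m)|\le C(x\vee m)^{p-\alpha}$.

By [6, Proposition VIII.2], $\mathsf P(S_1\le\varepsilon)=O(\varepsilon^{\alpha\mathsf P(L_1>0)})$ as $\varepsilon\downarrow0$. Since $\alpha\mathsf P(L_1>0)\ge\alpha-1>\alpha-p$, we have $\mathsf ES_1^{p-\alpha}<\infty$. Hence $|H(r,x)|\le C_1r^{p/\alpha-1}$.

The loss $\varphi(\varepsilon+\cdot)$ is admissible, and its function $h$ is $h(x+\varepsilon,m+\varepsilon)$, which obeys the same bound. Letting $\varepsilon\downarrow0$ in Lemma 3.1 proves (3.3) for $\varphi$. Thus (3.4) and Lemma 3.2(a) remain valid.

Two integrations by parts give
$$\int_0^\infty\frac{((1-y)^+)^p-1+py}{y^{1+\alpha}}\,dy=\frac{p(p-1)}{\alpha(\alpha-1)}\,\mathrm B(2-\alpha,p-1),$$
$$\int_0^\infty\frac{(1+y)^p-1-py}{y^{1+\alpha}}\,dy=\frac{p(p-1)}{\alpha(\alpha-1)}\,\mathrm B(2-\alpha,\alpha-p).$$
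Also $\int_1^\infty(y^p-1)y^{-1-\alpha}dy=p/(\alpha(\alpha-p))$. Therefore
$$k(x)=k(1)x^{p-\alpha},\qquad k(1)=\frac{p(p-1)}{\alpha(\alpha-1)}\,\kappa .$$

If $\kappa\le0$, then $c_+>0$. For $m>0$, the jumps $y>x\vee m$ make (5.1) strict, by strict convexity. Since $S_r>0$ almost surely, $H(r,x)<0$ for $r>0$. The first assertion follows from (3.3).

Let $\kappa>0$. As $x\to\infty$ we have $x^{\alpha-p}H(r,x)=\mathsf Eh(1,S_r/x)\to k(1)>0$, uniformly in $r\le1$. Take
$$\chi=\chi_0(\cdot/R),\qquad a(r)=\frac\alpha p\,(C_1+1)\,r^{p/\alpha}.$$
By scaling, $|\mathbb A\chi(x)|\le C(R\vee x)^{-\alpha}$. For large $R$ and $r\le1$ we obtain
$$a\mathbb A\chi-a'\chi\le-C_1r^{p/\alpha-1}\le H\qquad(x\le R/2),$$
$$a\mathbb A\chi-a'\chi\le C'x^{-\alpha}\le\tfrac12k(1)x^{p-\alpha}\le H\qquad(x\ge R/2).$$
Lemma 3.2(a) gives $[R,\infty)\subset D_1$. Finally, $D_r=r^{1/\alpha}D_1$ by scaling. □

For $c_-=0$, Bernyk, Dalang and Peskir [5] found critical parameters $\alpha_*\approx1.57$ and $p_*(\alpha)$. They proved that if $\alpha<\alpha_*$, or if $p>p_*(\alpha)$, then it is not optimal to stop at sufficiently large drawdowns. Theorem 5.2 shows that $\kappa\le0$ in this regime. So there is no black hole, and the optimal rule is to wait until $T$.

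By contrast, $\kappa>0$ whenever $c_-\ge c_+$, because $\mathrm B(2-\alpha,s)>1/s$ for $s>0$. When $c_->0$ and $\kappa>0$ we have not proved that $D_1$ is exactly a half-line.

3. For $\varphi(x)=e^x$, problem (1.1) is to minimize the expected ratio of the highest price to the selling price of the asset $e^L$. Assume that $\mathsf Ee^{|L_1|}<\infty$, and let $\lambda=\log\mathsf Ee^{-L_1}$.

We also consider the default model of [17]. There $T$ is exponential with rate $q$ and independent of $L$. If the asset is unsold at $T$, it is sold then, and the loss is multiplied by an independent factor with finite mean $\zeta\ge1$. For this model we assume $\lambda<q$ and $\mathsf Ee^{S_T}<\infty$.

THEOREM 5.3. *For a fixed horizon, $\tau\equiv T$ is optimal if $\lambda\le0$. If $\lambda>0$, then $D_r=[b(r),\infty)$ for a bounded function $b$ on $(0,T]$.*

*In the default model, waiting until $T$ is optimal if $\lambda+q(\zeta-1)\le0$. Otherwise it is optimal to sell when the drawdown first reaches or exceeds a constant $b\in[0,\infty)$. Moreover, $b=0$ exactly when $\mathsf EH(T,0)+q(\zeta-1)\ge0$.*

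PROOF. Formula (3.2) becomes $h(x,m)=\lambda e^{x\vee m}-j(x,m)$, where
$$j(x,m)=\sigma^2e^mI(x<m)+\int(1-e^{-y})\int_m^{m+y}e^zI(z>x)\,dz\,\Pi(dy).$$
The function $j$ is nonnegative, and decreasing and right-continuous in $x$.

If $\lambda\le0$, then $H\le0$. If $\lambda>0$, then $H$ increases with $x$, and $H\ge\lambda e^x-C$ for $r\le T$. Step 2 of the proof of Theorem 4.1 then applies, with $\chi$ a sufficiently large multiple of $\chi_0(\cdot/R)$. This proves the assertions for a fixed horizon.

In the default model, $S_T$ and $S_T-L_T$ are independent by the Wiener–Hopf factorization [6]. Since $\mathsf Ee^{-L_T}<\infty$, it follows that $\mathsf Ee^{X_T^x}<\infty$. Condition on $T$ and apply (3.3) to $\tau\wedge T$. The expected loss of $\tau$, minus that of selling at once, equals
$$\mathsf E\int_0^\tau e^{-qu}\widetilde H(X_u^x)\,du,\qquad\widetilde H(x)=\lambda\,\mathsf Ee^{x\vee S_T}+q(\zeta-1)e^x-\mathsf Ej(x,S_T).$$
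The integral converges absolutely in expectation, because $|\widetilde H(x)|\le Ce^x$.

If $\lambda+q(\zeta-1)\le0$, then $\lambda\le0$ and $\widetilde H\le0$, so waiting is optimal.

Otherwise the first two terms of $\widetilde H$ together have right derivative
$$e^x\big(\lambda\mathsf P(S_T\le x)+q(\zeta-1)\big)\ge0 .$$
So $\widetilde H$ is increasing and right-continuous, and it tends to infinity. The gain from waiting is continuous in $x$, and it decreases with $x$ because $X_u^x$ increases with $x$. The stopping set is therefore of the form $[b,\infty)$.

For large constants $C$ and then $R$, the function $\chi=C\chi_0(\cdot/R)$ satisfies $\mathbb A\chi-q\chi\le\widetilde H$. As in Lemma 3.2(a), applied to $e^{-qu}\chi(X_u^x)$, the gain is at most $\chi$. Hence $b\le R$.

Finally, if $\widetilde H(0)\ge0$, then $\widetilde H\ge0$ and $b=0$. If $\widetilde H(0)<0$, then waiting for a short time from $x=0$ is profitable, and $b>0$. □

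The quantity $\widetilde H(0)$ is the initial rate of change of the loss, denoted $J_I$ in [17]. The condition $\lambda+q(\zeta-1)\le0$ is their condition $\zeta\,\mathsf Ee^{-L_T}\le1$. When $L$ has nonmonotone paths it forces $\widetilde H(0)<0$, since then $\mathsf Ej(0,S_T)>0$. Theorem 5.3 thus extends Theorem 2.2 of [17] to jumps of both signs, as conjectured in Remark 2.2(V) there. The companion conjecture, on maximizing the reciprocal ratio, concerns a concave loss and is not addressed here.
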